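\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm,width=15.7cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf 0}
\newcommand{\wV}{\widetilde V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The $k$-point formula for the Toda lattice hierarchy]
{A short proof of the $k$-point formula for the Toda lattice hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Yang expressed the $k$-point correlation functions of any solution to the
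Toda lattice hierarchy through a pair of wave functions of the initial Lax
operator. We prove this formula directly from the definitions. The Lax equation
turns each correlation function into a sum of finite traces, and one conjugation
turns these traces into the coefficients of Yang's series. Neither matrix
resolvents nor time-dependent wave functions are needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The equations of the Toda lattice,
\[
\dot v(n)=w(n+1)-w(n),\qquad \dot w(n)=w(n)\bigl(v(n)-v(n-1)\bigr),
\]
form the first of an infinite family of commuting flows, the \emph{Toda lattice
hierarchy} \cite{UT}. Extending a result of \cite{DYZ} on the KdV hierarchy,
Yang \cite{Y} found a closed formula for the logarithmic derivatives of the
tau-function of an arbitrary solution. Our purpose is to give a short and
self-contained proof of it. We first recall the definitions of \cite{Y}, writing
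difference operators as infinite matrices.

\subsection{Toda lattice hierarchy and tau-function}
Over a given commutative ring, let $\M$ be the set of matrices
$X=(X_{ab})_{a,b\in\ZZ}$ with only finitely many nonzero diagonals above the main
one. Entries of products are finite sums, so $\M$ is an associative ring. Write
$X_+$ for the part of $X$ on and above the main diagonal, and $X_-=X-X_+$.

Let $\A=\ZZ[v_a,w_a\,|\,a\in\ZZ]$, and let $\Lambda$ be its automorphism
$v_a\mapsto v_{a+1}$, $w_a\mapsto w_{a+1}$. We also write $\Lambda$ for the matrix
$(\delta_{a+1,b})$. The Lax operator $L=\Lambda+v_0+w_0\Lambda^{-1}$ is the
tridiagonal matrix with
\[
L_{a,a+1}=1,\qquad L_{aa}=v_a,\qquad L_{a,a-1}=w_a .
\]
Put $A_p=(L^{p+1})_+$ for $p\ge0$. The commutator $[A_p,L]=-[(L^{p+1})_-,L]$ is
supported on the main diagonal and the one below it. Hence there is a unique
derivation $D_p$ of $\A$, commuting with the shift, such that entry by entry
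\begin{equation}\label{lax}
D_p(L)=[A_p,L].
\end{equation}
The \emph{canonical tau-structure} is the family of polynomials
$\Omega_{p,q},S_p\in\A$, $p,q\ge0$, with zero constant terms, that satisfies
$\Omega_{p,q}=\Omega_{q,p}$, $D_r(\Omega_{p,q})=D_q(\Omega_{p,r})$ and
\begin{equation}\label{taustr}
(\Lambda-1)(\Omega_{p,q})=D_q(S_p),\qquad
w_0\,(1-\Lambda^{-1})(S_p)=D_p(w_0).
\end{equation}
For $k\ge3$ set $\Omega_{p_1,\dots,p_k}=D_{p_k}\cdots D_{p_3}(\Omega_{p_1,p_2})$.

Let $V$ be a $\QQ$-algebra of functions of $n$ that is stable under
$n\mapsto n\pm1$, and let $f,g\in V$. Let $v(n,\bt),w(n,\bt)\in V[[\bt]]$,
$\bt=(t_0,t_1,\dots)$, be the solution of $\p L/\p t_p=[A_p,L]$, $p\ge0$, with
initial value $(f(n),g(n))$. Elements of $\A$ are evaluated on it by
$v_a\mapsto v(n+a,\bt)$, $w_a\mapsto w(n+a,\bt)$, and then $D_p$ becomes
$\p/\p t_p$. The \emph{tau-function} of the solution is defined by
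\[
\frac{\p^2\log\tau}{\p t_p\,\p t_q}=\Omega_{p,q},\qquad
\frac{\p}{\p t_p}\log\frac{\tau(n+1,\bt)}{\tau(n,\bt)}=S_p,\qquad
\frac{\tau(n+1,\bt)\,\tau(n-1,\bt)}{\tau(n,\bt)^2}=w(n,\bt).
\]
In particular, for $k\ge2$,
\begin{equation}\label{logtau}
\frac{\p^k\log\tau}{\p t_{p_1}\cdots\p t_{p_k}}(n,\bz)
=\Omega_{p_1,\dots,p_k}\big|_{v_a=f(n+a),\;w_a=g(n+a)} .
\end{equation}

\subsection{Trace formula}
It is convenient to allow negative indices. The matrix $L\Lambda^{-1}$ is lower
triangular with unit diagonal, so $L$ is invertible in $\M$. For $m<0$ the matrix
$L^m$ is strictly lower triangular. Thus for $p<0$ the matrix $A_p=(L^{p+1})_+$ is
$1$ or $0$, and \eqref{lax} holds with $D_p:=0$. We also let $S_p$ and
$\Omega_{p_1,\dots,p_k}$ be zero whenever an index is negative. Then
\eqref{taustr} holds for all $p,q\in\ZZ$.

Let $P$ be the diagonal matrix with $P_{aa}=1$ for $a<0$ and $P_{aa}=0$ for
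$a\ge0$, and let $Q=1-P$. For positive integers $i\ne j$ put
\[
P^{i,j}=\begin{cases}P,& i<j,\\ P-1=-Q,& i>j.\end{cases}
\]
We identify the set $\cS_k/C_k$ of cyclic orders on $\{1,\dots,k\}$ with the set
of permutations $\pi$ such that $\pi(1)=1$, and we put $\pi(k+1)=\pi(1)$. For
$k\ge2$ and $p_1,\dots,p_k\in\ZZ$ define
\begin{equation}\label{defT}
T_{p_1,\dots,p_k}=(-1)^{k-1}\sum_{\pi\in\cS_k/C_k}
\tr\prod_{j=1}^k\Bigl(L^{p_{\pi(j)}+1}\,P^{\pi(j),\pi(j+1)}\Bigr),
\end{equation}
with the factors ordered from left to right. These traces are finite sums
(Section~\ref{sec2}).

\begin{prop}\label{traceprop}
For $k\ge2$ and all $p_1,\dots,p_k\in\ZZ$ we have, in $\A$,
\begin{equation}\label{traceformula}
T_{p_1,\dots,p_k}=\Omega_{p_1,\dots,p_k}+\delta_{k,2}\,c_{p_1,p_2},
\end{equation}
where $c_{p,q}=q+1$ if $q\ge0$ and $p=-q-2$, and $c_{p,q}=0$ otherwise.
\end{prop}

\subsection{From wave functions to correlation functions}
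Let $\wV\supset V$ be a shift-stable $\QQ$-algebra of functions with
$V\subset(\Lambda-1)\wV$. Fix $s(n)=-(1-\Lambda^{-1})^{-1}\log g(n)$. It will
enter only through the rule
\begin{equation}\label{srule}
e^{-s(n)}=g(n)\,e^{-s(n-1)} .
\end{equation}
A \emph{pair of wave functions} of $(f,g)$ consists of two formal solutions
\[
\psi_A(\lambda,n)=\phi_A(\lambda,n)\,\lambda^n,\qquad
\psi_B(\lambda,n)=\phi_B(\lambda,n)\,e^{-s(n)}\lambda^{-n}
\]
of the equation $\psi(n+1)+f(n)\psi(n)+g(n)\psi(n-1)=\lambda\psi(n)$, with
$\phi_A,\phi_B\in1+\lambda^{-1}\wV[[\lambda^{-1}]]$, normalized by
\begin{equation}\label{pair}
e^{s(n-1)}\bigl(\psi_A(\lambda,n)\psi_B(\lambda,n-1)
-\psi_A(\lambda,n-1)\psi_B(\lambda,n)\bigr)=\lambda .
\end{equation}
To a pair one attaches the kernel
\[
D(\lambda,\mu,n)=\frac{\psi_A(\lambda,n)\,\psi_B(\mu,n-1)
-\psi_A(\lambda,n-1)\,\psi_B(\mu,n)}{\lambda-\mu}.
\]

\begin{theorem}[Yang {\cite[Theorem~1]{Y}}]\label{main}
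For any $f,g\in V$, any pair of wave functions of $(f,g)$ and any $k\ge2$,
\begin{multline}\label{mainid}
\sum_{p_1,\dots,p_k\ge0}
\frac{\p^k\log\tau}{\p t_{p_1}\cdots\p t_{p_k}}(n,\bz)\,
\frac1{\lambda_1^{p_1+2}\cdots\lambda_k^{p_k+2}}\\
=(-1)^{k-1}\frac{e^{k\,s(n-1)}}{\lambda_1\cdots\lambda_k}
\sum_{\pi\in\cS_k/C_k}\prod_{j=1}^kD(\lambda_{\pi(j)},\lambda_{\pi(j+1)},n)
-\frac{\delta_{k,2}}{(\lambda_1-\lambda_2)^2}.
\end{multline}
\end{theorem}

As in \cite{Y}, the assertion is that the right-hand side, expanded for large
$\lambda_1,\dots,\lambda_k$ with their moduli in any fixed order, equals the
left-hand side. Expansion for $|\lambda_1|<\dots<|\lambda_k|$ means expansion in
the ring
\begin{equation}\label{ring}
\wV[[\lambda_1^{-1},\lambda_1/\lambda_2,\dots,\lambda_{k-1}/\lambda_k]]\,
[\lambda_1,\dots,\lambda_k],
\end{equation}
where every $\lambda_i-\lambda_j$, $i\ne j$, is invertible.

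The proof in \cite{Y} rests on the matrix-resolvent formula of Dubrovin and Yang
\cite{DY}. One constructs a $2\times2$ resolvent, finds its derivatives along the
flows, identifies the tau-structure in terms of it, and obtains a $k$-point
formula by induction. One then introduces time-dependent wave functions, shows
that the flows preserve their normalization, and factors the resolvent through
them. The same scheme was applied recently to the AKNS hierarchy \cite{Fu}. A
formula of the shape \eqref{mainid} holds for KP tau-functions by Zhou's
fermionic computation \cite{Z}; in \cite{YZ} it is combined with
Theorem~\ref{main} to show that $\tau$ is a KP tau-function. For Hermitian matrix
models with a positive measure, Yang, Zhao and Zhou \cite{YZZ} gave another proof
of \eqref{mainid}, by evaluating cyclic integrals of the Christoffel--Darboux
kernel.

The proof below covers all initial data and uses none of these results. It has two
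steps. Proposition~\ref{traceprop} comes from the identity $[P,A_q]=PL^{q+1}Q$.
A telescoping sum then shows that the two expansions of the kernel are the
matrices $P$ and $P-1$, written in a basis in which $L$ becomes $\Lambda$. No
cancellation of poles has to be checked, and the term
$(\lambda_1-\lambda_2)^{-2}$ is just the generating series of the constants
$c_{p,q}$.

The ingredients have well-known sources. Infinite matrices and dressing operators
for the Toda lattice are due to Ueno and Takasaki \cite{UT}, and the telescoping
sum is that of Christoffel and Darboux. The evolution of $P$ is the flow on the
Sato--Segal--Wilson Grassmannian \cite{SW}, the two-point trace is the one in the
standard cocycle of $\mathfrak{gl}_\infty$ \cite{DJKM}, and \eqref{defT} has the
form that Wick's theorem gives for free fermions. Induction by inserting a point
into a cycle appears in \cite{DY} and, through the loop insertion operator, in
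\cite{BE}. Breuer and Duits \cite{BD} computed cumulants of orthogonal polynomial
ensembles as traces built from a Jacobi matrix and a projection; see also
\cite{La}. What we contribute is the direct derivation of \eqref{traceformula}
from \eqref{lax}--\eqref{taustr} and the resulting proof of Theorem~\ref{main}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} contains the proof of Proposition~\ref{traceprop}. The kernel
is expanded in Section~\ref{sec3}, and Theorem~\ref{main} follows in
Section~\ref{sec4}. Section~\ref{sec5}, which the proof does not use, gives an
example and some complements, including the existence of the tau-structure and of
a pair.

\section{Traces and tau-structure}\label{sec2}
Let $\I$ be the set of $X\in\M$ for which there is an $r\ge0$ such that
$X_{ab}=0$ whenever $a<-r$ or $b>r$. For such $X$ the sum $\tr X=\sum_aX_{aa}$ is
finite.

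\begin{lemma}\label{ideal}
The set $\I$ is a two-sided ideal of $\M$. For $X\in\I$ and $Y\in\M$ we have
$\tr XY=\tr YX$ and $PYQ\in\I$.
\end{lemma}
\begin{proof}
Let $r$ be as above, and let $Y_{ab}=0$ for $b-a>r'$, where $r'\ge0$. Then $XY$
and $YX$ lie in $\I$ with the bound $r+r'$, and $PYQ$ lies in $\I$ with the bound
$r'$. Both traces equal $\sum_{a,b}X_{ab}Y_{ba}$. This sum is finite, because a
nonzero term has $a\ge-r$, $b\le r$ and $a-b\le r'$.
\end{proof}

Since $k$ is the largest label, every product in \eqref{defT} contains the factor
$-PL^{p_k+1}Q$. It therefore lies in $\I$, and $T_{p_1,\dots,p_k}\in\A$.

\begin{proof}[Proof of Proposition~\ref{traceprop}]
\emph{The case $k=2$.} A shift-invariant element of $\A$ is constant, since the
shift raises the largest index that occurs in a nonconstant polynomial. Fix
$p,q\in\ZZ$ and put $X=L^{p+1}$, $Y=L^{q+1}$. The $(0,-1)$ entry of \eqref{lax}
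reads $D_p(w_0)=w_0(X_{00}-X_{-1,-1})$. Comparing with \eqref{taustr}, we see that
$S_p-X_{00}$ is constant.

By definition,
\begin{equation}\label{two}
T_{p,q}=\tr(XPYQ)=\sum_{a<0\le b}X_{ba}Y_{ab}.
\end{equation}
The shift replaces the range of summation by $a\le0<b$. Since \eqref{lax} gives
$D_q(X)=[Y_+,X]$, we obtain
\begin{equation}\label{shiftT}
(\Lambda-1)(T_{p,q})=\sum_{b>0}Y_{0b}X_{b0}-\sum_{a<0}X_{0a}Y_{a0}
=[Y_+,X]_{00}=D_q(X_{00}).
\end{equation}
The last expression is $D_q(S_p)=(\Lambda-1)(\Omega_{p,q})$, so
$T_{p,q}-\Omega_{p,q}$ is constant. To find it, set all $v_a,w_a$ equal to zero.
Then $\Omega_{p,q}=0$ and $L=\Lambda$, and \eqref{two} counts the pairs
$a<0\le b$ with $b-a=q+1=-p-1$. There are $c_{p,q}$ of them.

\smallskip
\emph{From $k$ to $k+1$.} As $D_q$ kills constants, it suffices to show that
\begin{equation}\label{step}
D_q(T_{p_1,\dots,p_k})=T_{p_1,\dots,p_k,q}\qquad(q\in\ZZ).
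\end{equation}
Consider the derivation $\nabla(Z)=D_q(Z)-[A_q,Z]$ of $\M$. By \eqref{lax} it
kills $L$, and hence every integer power of $L$. By Lemma~\ref{ideal},
$D_q(\tr Z)=\tr\nabla(Z)$ for $Z\in\I$. Now $QA_qP=0$ and $PA_qQ=PL^{q+1}Q$,
because $A_q$ is the upper triangular part of $L^{q+1}$. So for distinct
$i,j\le k$,
\[
\nabla(P^{i,j})=[P,A_q]=PA_qQ-QA_qP=PL^{q+1}Q
=-P^{i,k+1}\,L^{q+1}\,P^{k+1,j}.
\]
Apply the Leibniz rule to a product in \eqref{defT}. The effect of $\nabla$ is to
change the sign and to insert the label $k+1$, with $p_{k+1}=q$, into each of the
$k$ gaps of the cyclic order $\pi$ in turn. Every cyclic order on
$\{1,\dots,k+1\}$ arises in this way exactly once. This proves \eqref{step}.
\end{proof}

\section{Pair of wave functions}\label{sec3}
From now on we substitute $v_a=f(n+a)$, $w_a=g(n+a)$ and work with matrices over
$\wV$. Given a pair of wave functions, put
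\[
x_a(\lambda)=\lambda^{a}\phi_A(\lambda,n+a),\qquad
y_a(\mu)=\mu^{-a-1}\phi_B(\mu,n+a),\qquad a\in\ZZ .
\]
In view of \eqref{srule}, the equations for $\psi_A$ and $\psi_B$ read
\begin{equation}\label{eigen}
x_{a+1}+v_ax_a+w_ax_{a-1}=\lambda x_a,\qquad
y_{a-1}+v_ay_a+w_{a+1}y_{a+1}=\mu y_a .
\end{equation}
Define
\[
N_a(\lambda,\mu)=x_a(\lambda)\,y_{a-1}(\mu)-w_a\,x_{a-1}(\lambda)\,y_a(\mu)
\;\in\;(\lambda/\mu)^a\,\wV[[\lambda^{-1},\mu^{-1}]].
\]
The normalization \eqref{pair} says that $N_0(\lambda,\lambda)=1$, and the kernel
is, up to simple factors,
\begin{equation}\label{defK}
K(\lambda,\mu):=\frac{N_0(\lambda,\mu)}{\lambda-\mu}
=\frac{e^{s(n-1)}}{\mu}\Bigl(\frac\mu\lambda\Bigr)^{n}D(\lambda,\mu,n).
\end{equation}
Finally, let $W$ and $W'$ be the matrices of coefficients
\[
x_a(\lambda)=\sum_cW_{ac}\,\lambda^c,\qquad
y_a(\mu)=\sum_b\mu^{-b-1}\,W'_{ba}.
\]
Both are lower triangular with unit diagonal, hence invertible in $\M$. The first
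equation in \eqref{eigen} says that
\begin{equation}\label{dress}
LW=W\Lambda .
\end{equation}

\begin{lemma}\label{kernel}
The coefficient of $\mu^{-b-1}\lambda^c$ in $K(\lambda,\mu)$ is
$(W^{-1}PW)_{bc}$ in the expansion for $|\mu|<|\lambda|$, and
$\bigl(W^{-1}(P-1)W\bigr)_{bc}$ in the expansion for $|\mu|>|\lambda|$.
\end{lemma}
\begin{proof}
By \eqref{eigen},
\[
N_{a+1}-N_a=y_a\,(x_{a+1}+w_ax_{a-1})-x_a\,(y_{a-1}+w_{a+1}y_{a+1})
=(\lambda-\mu)\,y_a(\mu)\,x_a(\lambda).
\]
Because of its factor $(\lambda/\mu)^a$, the series $N_a$ tends formally to zero
as $a\to-\infty$ when $|\mu|<|\lambda|$, and as $a\to+\infty$ when
$|\mu|>|\lambda|$. Summing over $a$, we find that the two expansions of $K$ are,
respectively,
\begin{equation}\label{CD}
\sum_{a<0}y_a(\mu)\,x_a(\lambda)\qquad\text{and}\qquad
-\sum_{a\ge0}y_a(\mu)\,x_a(\lambda).
\end{equation}
Their matrices of coefficients are $W'PW$ and $W'(P-1)W$, which differ by $W'W$.

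It remains to show that $W'W=1$. The series
$N_0(\lambda,\mu)-N_0(\lambda,\lambda)$ is divisible by $\lambda^{-1}-\mu^{-1}$
in $\wV[[\lambda^{-1},\mu^{-1}]]$. So $K$ is the sum of
$N_0(\lambda,\lambda)/(\lambda-\mu)$ and a power series in
$\lambda^{-1},\mu^{-1}$, and its two expansions differ by
$N_0(\lambda,\lambda)\sum_{b\in\ZZ}\mu^{-b-1}\lambda^b$. That is,
\begin{equation}\label{biorth}
\sum_{b,c}\mu^{-b-1}(W'W)_{bc}\,\lambda^c
=N_0(\lambda,\lambda)\sum_{b}\mu^{-b-1}\lambda^b .
\end{equation}
Since $N_0(\lambda,\lambda)=1$, we get $W'W=1$.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-point generating series}\label{sec4}
\begin{proof}[Proof of Theorem~\ref{main}]
Both sides of \eqref{mainid} are symmetric in $\lambda_1,\dots,\lambda_k$, so we
may expand for $|\lambda_1|<\dots<|\lambda_k|$, in the ring \eqref{ring}. There
the two cases of Lemma~\ref{kernel} become one formula:
\[
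K(\lambda_j,\lambda_i)=\sum_{b,c}\lambda_i^{-b-1}
\bigl(W^{-1}P^{i,j}W\bigr)_{bc}\,\lambda_j^{c}\qquad(i\ne j).
\]
Substitute this in $\prod_{j=1}^kK(\lambda_{\pi(j+1)},\lambda_{\pi(j)})$. The
variable $\lambda_i$ occurs in two cyclically consecutive factors, as
$\lambda_i^{c}$ in the first and as $\lambda_i^{-b-1}$ in the second. Its total
exponent is $-p_i-2$ exactly when $b=c+p_i+1$, and the indicator of this condition
is the matrix entry $(\Lambda^{p_i+1})_{cb}$. Hence, for any
$p_1,\dots,p_k\in\ZZ$, the coefficient of $\prod_i\lambda_i^{-p_i-2}$ in the
product is
\[
\tr\prod_{j=1}^k\Bigl(\Lambda^{p_{\pi(j)}+1}\,W^{-1}P^{\pi(j),\pi(j+1)}W\Bigr)
=\tr\prod_{j=1}^k\Bigl(L^{p_{\pi(j)}+1}\,P^{\pi(j),\pi(j+1)}\Bigr).
\]
Here we used $\Lambda^mW^{-1}=W^{-1}L^m$, which follows from \eqref{dress}, and
the invariance of the trace under conjugation (Lemma~\ref{ideal}). Summing over
$\pi$ and applying Proposition~\ref{traceprop}, we obtain
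\begin{multline}\label{final}
(-1)^{k-1}\sum_{\pi\in\cS_k/C_k}\prod_{j=1}^k
K(\lambda_{\pi(j+1)},\lambda_{\pi(j)})\\
=\sum_{p_1,\dots,p_k\ge0}
\frac{\Omega_{p_1,\dots,p_k}}{\lambda_1^{p_1+2}\cdots\lambda_k^{p_k+2}}
+\delta_{k,2}\sum_{q\ge0}(q+1)\frac{\lambda_1^{q}}{\lambda_2^{q+2}} .
\end{multline}
The last sum is $(\lambda_1-\lambda_2)^{-2}$. On the left, reverse each cyclic
order and insert \eqref{defK}; the factors $(\mu/\lambda)^n$ cancel around the
cycle. By \eqref{logtau}, the result is \eqref{mainid}.
\end{proof}

\section{Example and complements}\label{sec5}
\begin{example}
Formulas \eqref{defT} and \eqref{two} give
\begin{gather*}
\Omega_{0,0}=w_0,\qquad \Omega_{0,1}=w_0(v_0+v_{-1}),\qquad
\Omega_{1,1}=w_0\bigl((v_0+v_{-1})^2+w_1+w_{-1}\bigr),\\
\Omega_{0,0,0}=\tr(LPLQLQ)-\tr(LPLPLQ)=w_0v_0-w_0v_{-1}.
\end{gather*}
The two-point values agree with those in \cite{DY}, and the last value is
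$D_0(w_0)$. For the GUE data $f=0$, $g=n$ we recover
$\langle\tr M^2\,\tr M^2\rangle_{\rm c}=\Omega_{1,1}=2n^2$.
\end{example}

\begin{remark}[Arbitrary times]
The derivation of \eqref{final} uses only \eqref{eigen} and
$N_0(\lambda,\lambda)=1$, over any commutative ring. In particular it applies over
$\wV[[\bt]]$, with $v(n,\bt),w(n,\bt)$ in place of $f(n),g(n)$. The exponential
factors $\exp(\pm\sum_pt_p\lambda^{p+1})$ of time-dependent wave functions cancel
around each cycle, so this also proves \cite[Theorem~2]{Y}, the version of
\eqref{mainid} at arbitrary $\bt$.
\end{remark}

The statement of Theorem~\ref{main} presupposes the tau-structure and a pair of
wave functions. Their existence is known \cite{DY,Y}, and it also follows quickly
from the formulas above.

\begin{remark}[Existence of the tau-structure]
Let $p,q\ge0$ and $X=L^{p+1}$, $Y=L^{q+1}$. From $[X,Y]=0$ we get
\[
D_p(Y)-D_q(X)=[X_+,Y]-[Y_+,X]=[X_+,Y_+]-[X_-,Y_-].
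\]
The upper triangular part of this identity is $D_p(A_q)-D_q(A_p)=[A_p,A_q]$, which
gives $[D_p,D_q]=0$. Its $(0,0)$ entry is $D_p(Y_{00})=D_q(X_{00})$. Now define
$S_p=X_{00}$ and $\Omega_{p,q}=T_{p,q}$. Then \eqref{taustr} holds, by
\eqref{shiftT} and the $(0,-1)$ entry of \eqref{lax}. Consequently
$\Omega_{p,q}-\Omega_{q,p}$ and $D_r(\Omega_{p,q})-D_q(\Omega_{p,r})$ are
shift-invariant. They have no constant terms, so they vanish.
\end{remark}

\begin{remark}[Existence of a pair]
The equation $\rho(n)=1-f(n)\lambda^{-1}-g(n)\lambda^{-2}/\rho(n-1)$ determines
$\rho\in1+\lambda^{-1}V[[\lambda^{-1}]]$ order by order. As in \cite{Y}, the
series $\phi_A=\exp\bigl((\Lambda-1)^{-1}\log\rho\bigr)$ gives $\psi_A$, and hence
$W$. Put $W'=W^{-1}$. Like $W$, it satisfies $W'_{b+1,a+1}=\Lambda(W'_{ba})$, so
it is the matrix of coefficients of a series $\phi_B$. The relation
$W'L=\Lambda W'$ is the second equation in \eqref{eigen}. Identity \eqref{biorth}
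was derived without the normalization, and it now yields $N_0(\lambda,\lambda)=1$.
Thus the pair condition says exactly that $W'$ is the inverse of $W$.
\end{remark}

\end{document}
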